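\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title[Surgery on the Double]{Positive Scalar Curvature Metrics on a Manifold
with Boundary: Surgery on the Double}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{positive scalar curvature, manifold with boundary, surgery, double,
weak homotopy equivalence}

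\begin{document}

\begin{abstract}
Walsh proved that the space of positive scalar curvature metrics on a compact
manifold, with a prescribed product form at the boundary, keeps its weak homotopy
type when a handle of index and co-index at least three is attached, together with
a suitable metric. We give a short proof from first principles. The handle is
treated as an ordinary surgery on the double, so that no metrics with corners
occur. The parametrised surgery theorem which this requires is proved as well,
using a cone, a logarithmic cut-off and a convex set of concave functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Surgery is the principal means of comparing the spaces $\Riem^{+}(X)$ of positive
scalar curvature metrics (psc-metrics) on different closed manifolds $X$. Walsh
showed in \cite{Wal} that it can also be carried out on the boundary of a compact
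manifold. The purpose of this paper is to give a short and self-contained proof of
his theorem.

Let $W$ be a compact $(n+1)$-manifold with boundary $X$ and collar
$X\times[0,2)\subset W$. We write $\Riem^{+}(W,X)$ for the space of psc-metrics on
$W$ which have the form $g+dt^{2}$ on $X\times[0,1]$, and $\Riem^{+}(W,X)_{g}$ for
the subspace in which $g\in\Riem^{+}(X)$ is prescribed. Either space may be empty.
An embedding $\phi:S^{p}\times D^{q+1}\to X$, with $p+q+1=n$, determines a surgery
with result $X'$ and trace $T_{\phi}$. Put $W'=W\cup T_{\phi}$. Let
$\Riem^{+}(T_{\phi})_{g,g'}$ consist of the psc-metrics on $T_{\phi}$ which equal
$g+dt^{2}$ and $g'+dt^{2}$ on the unit collars of the two ends. Each such metric
$\bar g$ defines a gluing map
\[
\mu_{\bar g}:\Riem^{+}(W,X)_{g}\longrightarrow\Riem^{+}(W',X')_{g'},
\qquad h\longmapsto h\cup\bar g .
\]

\subsection{Results}
We keep the lettering of \cite{Wal}, where the main result is the following.

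\begin{thmA}
Let $p,q\geq2$. For every $g\in\Riem^{+}(X)$ there are metrics
$g'\in\Riem^{+}(X')$ and $\bar g\in\Riem^{+}(T_{\phi})_{g,g'}$, not depending on
$W$, such that $\mu_{\bar g}$ is a weak homotopy equivalence.
\end{thmA}

As in \cite{Wal}, the metric $g'$ is obtained by isotoping $g$ to a standard form
near the surgery sphere and then exchanging one torpedo for another. Any such
isotopy may be used. The version with a free boundary metric comes out of the same
argument.

\begin{thmC}
If $p,q\geq2$, then $\Riem^{+}(W,X)$ and $\Riem^{+}(W',X')$ are weakly homotopy
equivalent.
\end{thmC}

The other results of \cite{Wal} are applications of these to simply connected spin
manifolds, and we do not revisit them.

\subsection{Background}
The subject begins with the surgery construction of Gromov and Lawson \cite{GL},
which Gajer \cite{Gaj} extended over the trace. Chernysh \cite{Che} proved that the
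psc-metrics with a standard form near a submanifold of codimension at least three
carry the whole weak homotopy type of $\Riem^{+}(X)$. A complete account is given by
Ebert and Frenck \cite{EF}.

Both earlier proofs of Theorem A known to us start from Chernysh's theorem, and
must then deal with the corner where the handle meets the boundary. Walsh does this
by bending cylinders of torpedo metrics into ``boots'' and ``steps''. Ebert and
Randal-Williams \cite[Theorems D and E]{ERW} obtain a more general result by
developing a theory of psc-metrics on manifolds with corners. They use a version of
Chernysh's theorem with fixed boundary metric \cite[Theorem 1.6]{EF}, which in turn
rests on the fibration theorem of \cite{Che2} and \cite[Theorem 1.1]{EF}.

We assume none of these results. Our inputs are standard curvature formulae,
tubular neighbourhoods and elementary homotopy theory. There are three steps.

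\begin{enumerate}
\item We prove Chernysh's theorem for spheres, in the presence of an involution
(Sections \ref{disk} and \ref{chernysh}). Its first half becomes a slow
interpolation inside a cone. Its second half, the delicate part of \cite{Che} and
\cite{EF}, becomes a straight-line homotopy of concave functions.
\item Attaching a handle to $W$ is an ordinary surgery on the double of $W$,
compatible with the reflection. So there is no corner to deal with if we use
reflection-invariant metrics in place of product metrics. The space
$\Riem^{+}(W,X)_{g}$ is recovered as a homotopy fibre (Section \ref{double}).
\item The resulting chain of equivalences commutes with gluing. Applied to a
cylinder, it carries $g+dt^{2}$ to a metric $\bar g$ on the trace, and this metric
automatically satisfies Theorem A (Section \ref{proofs}).
\end{enumerate}

Several ingredients are borrowed. The division of step (1) into two halves is
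Chernysh's. The cone is an intrinsic form of the initial bend of \cite{GL},
computed as for Bartnik's quasi-spherical metrics \cite{Bar}. Logarithmic cut-offs
are used in a similar way by Kobayashi \cite{Kob} and by B\"ar and Hanke
\cite{BH1}. Concave functions enter through the known convexity of the set of
psc-metrics in a conformal class; see \cite{AB} and \cite[Appendix A]{FK}.
Equivariant surgery is treated in \cite{Han}, and is applied to doubles of
$3$-manifolds in \cite{CL}. The comparison of invariant and product metrics in step
(2) is an easy case of the deformation theory of B\"ar and Hanke \cite{BH2},
recently extended by Frenck and Kazaras \cite{FK}. The conversion of paths into
cylinders goes back to \cite{GL}, \cite{Gaj} and \cite{Che2}. The device in step (3)
of transporting a cylinder metric through a surgery equivalence is used, for
interior surgeries, in \cite[Section 2.3]{BERW}. What is new, as far as we know, is
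the reduction of Theorem A to a surgery on the double, and the short form of
step (1).

Chernysh's theorem allows more general submanifolds than the round spheres needed
here, and we do not reprove it in that generality. Nor do we compare $\bar g$ with
the explicit trace metric of \cite{Wal}, since Theorem A does not call for this.

\section{Preliminary Details}

\subsection{Spaces of metrics}\label{spaces}
All spaces of metrics carry the $C^{\infty}$-topology, and $ds_{d}^{2}$ is the unit
round metric on $S^{d}$. Let $\sigma$ be a smooth involution of a compact manifold
$M$, with fixed set $M^{\sigma}$. We denote by $\Riem^{+}(M,\sigma)$ the space of
$\sigma$-invariant psc-metrics on $M$ \emph{whose restrictions to $M^{\sigma}$ are
also psc-metrics}. For $\sigma=\mathrm{id}$ this is $\Riem^{+}(M)$.

Let $V$ be a compact manifold with collared boundary $X$. Its double $\widehat V$
contains the two-sided collar $X\times(-2,2)$ and has a reflection $\sigma$ with
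fixed set $X$. We put
\[
\cD(V)=\Riem^{+}(\widehat V,\sigma).
\]
Doubling identifies $\Riem^{+}(V,X)$ with a subspace of $\cD(V)$, and restriction
gives a map $\cD(V)\to\Riem^{+}(X)$.

We allow $V$ to have further boundary components, on whose unit collars all metrics
must equal a given product psc-metric. These collars are called \emph{frozen}, and
we double only along $X$. In the same way $M$ may have frozen collars. Every
deformation below takes place in the collar of $X$, or in a tube disjoint from the
frozen collars, so this convention has no effect on the proofs.

\subsection{Weak homotopy equivalence}
We use the usual compression criterion \cite[Section 4.1]{Hat}. If a map of pairs
$(D^{j},\p D^{j})\to(B,A)$ is homotopic, as a map of pairs, to a map into $A$, then
it is so by a homotopy which is stationary on $\p D^{j}$. The inclusion $A\subset B$
is a weak homotopy equivalence if this holds for all such maps and all $j\geq0$.
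The case $j=0$ takes care of empty spaces.

\subsection{Stretching the collar}\label{stretch}
Fix once and for all a smooth non-decreasing function $\omega:\R\to[0,1]$ which is
$0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $L\geq0$ let
$V_{L}=V\cup(X\times[-L,0])$, with collar coordinate $t+L$. Define a diffeomorphism
$F_{L}:V\to V_{L}$ to be the identity off the collar and
\[
F_{L}(x,t)=\bigl(x,\;t-L+L\,\omega(2t-1)\bigr)
\]
on it. Then $F_{0}=\mathrm{id}$, and $F_{L}$ is a translation on $X\times[0,1]$.

If a psc-metric $h$ on $V$ equals $g+dt^{2}$ near $X$, put
$h^{(L)}=F_{L}^{*}\bigl(h\cup(g+dt^{2})\bigr)$. This is continuous in $h$ and $L$,
and $h^{(0)}=h$. It lies in $\Riem^{+}(V,X)_{g}$ if $L\geq1$, and for every $L$ if
$h$ does. In particular, gluing on the cylinder is a homotopy equivalence
$\Riem^{+}(V,X)_{g}\to\Riem^{+}(V_{L},X)_{g}$, because its composite with the
homeomorphism $F_{L}^{*}$ is homotopic to the identity.

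\subsection{Slowly varying metrics}
For a smooth path of metrics $g_{t}$, with traces and norms taken with respect to
$g_{t}$, there is the standard formula
\begin{equation}\label{cyl}
\scal(dt^{2}+g_{t})=\scal(g_{t})-\tr\ddot g_{t}+\tfrac34|\dot g_{t}|^{2}
-\tfrac14(\tr\dot g_{t})^{2}.
\end{equation}

We also need to run through a path of metrics while approaching a submanifold. Let
$N$ be a closed manifold and let $r(x,y)=|y|$ on $N\times\R^{k}$, where $k\geq1$. We
write $\p^{j}$ for any partial derivative of order $j$ in a fixed finite product
atlas. For $0<\eps\leq1$, the function
\[
\chi=\chi_{\eps}=\omega\bigl(\eps\log(1/r)\bigr)
\]
is $0$ for $r\geq e^{-1/\eps}$ and $1$ for $r\leq e^{-2/\eps}$. It satisfies
$\p^{j}\chi=O(\eps r^{-j})$ for $j=1,2$. Given a path of metrics $G_{s}$ and
$u\in[0,1]$, let $G_{u\chi}$ be the metric which agrees at each point $\xi$ with
$G_{u\chi(\xi)}$.

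\begin{lemma}\label{slow}
Let $\nu\geq0$, and let $G_{s}$, $s\in[0,1]$, be a smooth path of metrics on
$\{0<r<r_{0}\}$, where $r_0\leq 1$. Suppose that $G_{s}^{-1}=O(1)$ and that, for
$i\geq1$,
\[
\p^{j}G_{s}=O(r^{-j})\quad(j\leq2),\qquad
\p^{j}\p_{s}^{i}G_{s}=O(r^{\nu-j})\quad(i+j\leq2).
\]
Then at each point $\xi$, and with $s=u\chi(\xi)$ held constant in the second term,
\[
|\scal(G_{u\chi})-\scal(G_{s})|\leq C\eps\,r^{\nu-2}.
\]
The constant $C$ depends only on the bounds above, and not on $\eps$ or $u$.
\end{lemma}

\begin{proof}
The two metrics agree at $\xi$. By the chain rule their first derivatives there
differ by $O(\eps r^{\nu-1})$, and their second derivatives by $O(\eps r^{\nu-2})$.
Scalar curvature is the sum of a term linear in the second derivatives and a term
quadratic in the first derivatives. The coefficients are bounded, and the first
derivatives are $O(r^{-1})$.
\end{proof}

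\section{Standard Metrics on the Disk}\label{disk}

\subsection{Profiles}
A \emph{profile} is a concave function $\Phi:[0,\infty)\to[0,\infty)$ such that
$\Phi(r)/r$ extends to a smooth, positive, even function on $\R$. Profiles form a
convex set. Each profile defines a metric on $\R^{k}$, for every $k$, by
\[
\tau_{\Phi}=\bigl(\Phi(r)/r\bigr)^{4}\,|dy|^{2},\qquad r=|y|.
\]
Its restriction to a linear subspace is given by the same formula.

\begin{lemma}\label{profile}
If $\Phi$ is a profile and $k\geq3$, then $\scal(\tau_{\Phi})\geq0$.
\end{lemma}

\begin{proof}
We have $\tau_{\Phi}=dt^{2}+f^{2}ds_{k-1}^{2}$, where $f=\Phi^{2}/r$ and
$dt=f\,dr/r$. Put $w=r\Phi'/\Phi$. Then $\dot f=2w-1$ and
$f\ddot f=2rw'=2w(1-w)+2r^{2}\Phi''/\Phi$. So \eqref{cyl} gives
\begin{equation}\label{warp}
\frac{f^{2}\scal(\tau_{\Phi})}{k-1}=(k-2)(1-\dot f^{2})-2f\ddot f
=4(k-3)\,w(1-w)-\frac{4r^{2}\Phi''}{\Phi}.
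\end{equation}
As $\Phi$ is concave and non-negative with $\Phi(0)=0$, we have $0\leq w\leq1$.
\end{proof}

\subsection{Torpedoes}
Fix a torpedo metric $\tau=dt^{2}+\eta(t)^{2}ds_{k-1}^{2}$. Here $\eta$ is smooth and
concave, equal to $\sin t$ near $0$ and equal to $1$ for large $t$. Introduce the
coordinate $r$ by $dr/r=dt/\eta$, scaled so that $\eta=1$ for $r\geq\frac12$, and
put $\Theta=\sqrt{r\eta}$. Then $\tau=\tau_{\Theta}$. Near $0$ we have
$r=c\tan(t/2)$ and $(\Theta/r)^{2}=2c/(c^{2}+r^{2})$ for some $c>0$. The second
equality in \eqref{warp}, with $k=3$, shows that $\Theta''<0$ for $r>0$. Hence
$\Theta$ is a strictly concave profile, and
\[
\Theta=\sqrt r,\qquad\tau=\frac{dr^{2}}{r^{2}}+ds_{k-1}^{2}
\qquad\text{for }r\geq\tfrac12 .
\]
For $0<\lambda\leq1$ put $\Theta_{\lambda}(r)=\sqrt\lambda\,\Theta(r/\lambda)$. This
profile also equals $\sqrt r$ for $r\geq\lambda/2$, and the map $y\mapsto\lambda y$
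pulls $\tau_{\Theta_{\lambda}}$ back to $\tau$.

The next lemma fits a whole torpedo into an arbitrarily small part of the tip of
another.

\begin{lemma}\label{insert}
For every $\delta\in(0,1]$ there are $\lambda\in(0,\delta)$ and a profile $\Psi$
which equals $\Theta_{\lambda}$ on $[0,\lambda]$ and $\Theta$ on $[\delta,\infty)$.
\end{lemma}

\begin{proof}
For $\lambda<\delta/4$, take $\Theta_{\lambda}$ on $[0,2\lambda]$ and $\Theta$ on
$[\delta/2,\infty)$, and join the two graphs by a line segment. As $\lambda\to0$ the
slope of the segment tends to $\Theta(\delta/2)/(\delta/2)>\Theta'(\delta/2)$, while
$\Theta_{\lambda}'(2\lambda)=(8\lambda)^{-1/2}\to\infty$. So for small $\lambda$ the
resulting function is concave, with two corners.

Near each corner it is the minimum $\frac12(f_{1}+f_{2}-|f_{1}-f_{2}|)$ of two smooth
concave functions whose graphs cross transversally. Replace $|\cdot|$ by a smooth
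convex function which differs from it only very near $0$. This rounds off the
corner and preserves concavity.
\end{proof}

\section{Chernysh's Theorem in the Presence of an Involution}\label{chernysh}

\subsection{Standard metrics}
Let $(M,\sigma)$ be as in Section \ref{spaces}. A \emph{tube} is an invariant open
subset $N\times\R^{k}$ of $M$, disjoint from any frozen collars, such that:
\begin{enumerate}
\item[(i.)] $N$ is a sphere, with unit round metric $g_{N}$, and $\sigma$ acts by an
orthogonal map on each of the two factors;
\item[(ii.)] the fixed set in $N\times\R^{k}$ is $S^{d}\times\R^{l}$, with $d\geq2$
and $l\geq3$.
\end{enumerate}
We identify $N$ with $N\times\{0\}$. By Lemma \ref{profile}, for every profile $\Phi$
the metric $g_{N}+\tau_{\Phi}$ is invariant, and has positive scalar curvature both
on the tube and on its fixed set.

Put $h_{\std}=g_{N}+\tau$. For $\delta\in(0,1]$, let
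$\Riem_{\delta}\subset\Riem^{+}(M,\sigma)$ consist of the metrics which equal
$h_{\std}$ on $\{r\leq\delta\}$. The metrics in $\Riem_{1}$ are called
\emph{standard}.

\begin{theorem}\label{standard}
The inclusion $\Riem_{1}\subset\Riem^{+}(M,\sigma)$ is a weak homotopy equivalence.
\end{theorem}

We first make a family of metrics standard on some very thin tube, and then widen
that tube.

\subsection{Cones}
In this subsection $N$ is any closed submanifold of codimension $k\geq3$, and $h$
ranges over a compact family of metrics, defined near $N$, with $\scal(h)>0$ along
$N$. Let $\rho$ be the $h$-distance from $N$. By the normal exponential map,
$\rho^{2}$ is smooth on a uniform neighbourhood of $N$. There
$h=d\rho^{2}+g_{\rho}$ away from $N$, where $g_{\rho}$ is the metric on the level
set. For a function $m=m(\rho)$ with values in $[0,\frac12]$ which vanishes near
$\rho=0$, put
\[
h^{m}=h+\frac{m}{1-m}\,d\rho^{2}=\frac{d\rho^{2}}{1-m}+g_{\rho}.
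\]
Where $m=\frac12$ this is $h+d\rho^{2}$, a metric in which the normal disks are
approximately cones.

\begin{lemma}\label{cone}
Let $\rho_{0}>0$ be sufficiently small, then let $b>0$ be sufficiently small, and let
$a\in(0,b)$ be arbitrary. There is a smooth function $m$ with values in
$[0,\frac12]$, supported in $[a/2,\rho_{0}]$ and equal to $\frac12$ on $[a,b]$, such
that for every $h$ in the family:
\begin{enumerate}
\item[(i.)] $\scal(h^{um})>0$ on $\{\rho\leq\rho_{0}\}$ for all $u\in[0,1]$;
\item[(ii.)] $\scal(h+d\rho^{2})\geq\frac14\rho^{-2}$ on $\{0<\rho\leq b\}$.
\end{enumerate}
The function $m$ depends only on $\rho_{0}$, $b$ and $a$.
\end{lemma}

\begin{proof}
Let $H=\frac12\tr\p_{\rho}g_{\rho}$ be the mean curvature of the level sets. The
arclength coordinate $t$ of $h^{m}$ satisfies $\p_{t}=\sqrt{1-m}\,\p_{\rho}$ and
$\p_{t}^{2}=(1-m)\p_{\rho}^{2}-\frac12m'\p_{\rho}$. Applying \eqref{cyl} to $h$ and
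to $h^{m}$ gives
\begin{equation}\label{quasi}
\scal(h^{m})=(1-m)\scal(h)+m\scal(g_{\rho})+m'H.
\end{equation}

The second fundamental form of a level set is the restriction of
$\rho^{-1}\Hess(\rho^{2}/2)$. Along $N$, the smooth tensor $\Hess(\rho^{2}/2)$ is the
orthogonal projection onto the normal bundle. Off $N$ it has $\nabla\rho$ as an
eigenvector with eigenvalue $1$. So $k-1$ of the principal curvatures are
$(1+o(1))/\rho$ and the others are $o(1/\rho)$. By the Gauss equation,
\[
\rho H\to k-1,\qquad\rho^{2}\scal(g_{\rho})\to(k-1)(k-2)\qquad(\rho\to0),
\]
uniformly over the family. Since $k\geq3$, for small $\rho_{0}$ we have
$\scal(h)>0$, $1\leq\rho H\leq k$ and $\rho\scal(g_{\rho})\geq H/2$ on
$\{0<\rho\leq\rho_{0}\}$. There \eqref{quasi} yields
\begin{equation}\label{quasi2}
\scal(h^{m})\geq(1-m)\scal(h)+\frac{H}{\rho}\Bigl(\frac m2+\rho m'\Bigr).
\end{equation}
Taking $m\equiv\frac12$ proves (ii.).

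For (i.), let $\kappa(x)=\exp\bigl(-\frac12\int_{0}^{x}\omega(v)\,dv/v\bigr)$. Then
$\kappa=1$ on $[0,1]$, $|x\kappa'|\leq\kappa/2$, and $\kappa(x)\to0$ as
$x\to\infty$. For $a<b<\rho_{0}/2$ put
\[
m(\rho)=\tfrac12\,\omega(2\rho/a)\,\kappa(\rho/b)\,
\bigl(1-\omega(2\rho/\rho_{0})\bigr).
\]
On $[0,\rho_{0}/2]$ we have $m/2+\rho m'\geq0$. On $[\rho_{0}/2,\rho_{0}]$ the function
$m$ is independent of $a$, and tends to zero in $C^{1}$ as $b\to0$. So for small $b$
the right side of \eqref{quasi2} is positive throughout. This proves (i.) for $u=1$.
The other values of $u$ follow because \eqref{quasi} is affine in $m$.
\end{proof}

\subsection{Standardising on a thin tube}

\begin{lemma}\label{thin}
Every map $(D^{j},\p D^{j})\to(\Riem^{+}(M,\sigma),\Riem_{1})$ is homotopic,
relative to $\p D^{j}$, to a map into $\Riem_{\delta}$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Write the map as $z\mapsto h_{z}$. All the metrics defined below are invariant, and
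their restrictions to $M^{\sigma}$ are given by the same formulae applied to
$M^{\sigma}$ and $N^{\sigma}$. For the distance function of an invariant metric this
holds because the unique shortest geodesic from a nearby fixed point to $N$ is
itself fixed. Since $N^{\sigma}$ has codimension $l\geq3$ in $M^{\sigma}$, each
estimate below applies equally to $M^{\sigma}$. We choose the constants
$A,\rho_{0},b,\eps,a$, in this order, to serve for both manifolds.

\emph{A path of metrics near $N$.} For $s\in[0,1]$ put $\beta=s(1-s)(1-|z|^{2})$, and
define on the tube
\[
h_{z,s}=e^{-A\beta r^{2}}\bigl((1-s)h_{z}+s\,h_{\std}\bigr).
\]
Along $N$, the conformal factor increases the scalar curvature by
$(\dim M-1)A\beta\,\Delta(r^{2})$, where $\Delta$ is the Laplacian of the metric in
brackets, and $\Delta(r^{2})>0$ there. Where $\beta=0$, the metric in brackets equals
$h_{z}$ or $h_{\std}$ near $N$, so its scalar curvature is already positive. By
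compactness, a large $A$ gives $\scal(h_{z,s})>0$ along $N$ for all $z$ and $s$. We
have $h_{z,0}=h_{z}$. If $s=1$ or $z\in\p D^{j}$, then $h_{z,s}=h_{\std}$ on
$\{r\leq1\}$.

\emph{Interpolation inside the cone.} Choose $\rho_{0}$ and $b$ as in Lemma
\ref{cone} for the family $h_{z,s}$, whose distance functions we call
$\rho=\rho_{z,s}$. The function $Q=\rho^{2}$ is smooth near $N$, jointly with $s$, and
its derivatives are continuous in $z$. For each $s$ it vanishes to second order along
$N$, and it is comparable to $r^{2}$. Thus $\p^{i'}\p_{s}^{i}Q=O(r^{2-i'})$ for all
$i,i'$. Since $d\rho^{2}=dQ\otimes dQ/4Q$, the path
$s\mapsto h_{z,s}+d\rho_{z,s}^{2}$ satisfies the hypotheses of Lemma \ref{slow} with
$\nu=0$, uniformly in $z$.

Take $\eps$ so small that all $\rho_{z,s}<b$ on $\{r\leq e^{-1/\eps}\}$, and that the
error $C\eps r^{-2}$ of Lemma \ref{slow} is less than every
$\frac14\rho_{z,s}^{-2}$ there. Then take $a$ so small that all $\rho_{z,s}>a$ on the
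shell
\[
\Sigma=\{e^{-2/\eps}\leq r\leq e^{-1/\eps}\}.
\]
Let $m$ be the function of Lemma \ref{cone}, and put $G_{z,s}=(h_{z,s})^{m}$. The
metric $G_{z,0}=(h_{z})^{m}$ is defined on all of $M$. For $u\in[0,1]$, so is
$G_{z,u\chi}$, and its scalar curvature is positive:
\begin{itemize}
\item outside $\Sigma$ it equals $G_{z,0}$ or $G_{z,u}$, and Lemma \ref{cone}(i.)
applies;
\item near $\Sigma$ we have $G_{z,s}=h_{z,s}+d\rho_{z,s}^{2}$, and Lemmas
\ref{cone}(ii.) and \ref{slow} apply.
\end{itemize}

\emph{The homotopy.} First follow $(h_{z})^{um}$ and then $G_{z,u\chi}$, each for
$u\in[0,1]$. Choose $\delta\leq e^{-2/\eps}$ so that all $\rho_{z,s}\leq a/2$ on
$\{r\leq\delta\}$. On this set the first stage equals $h_{z}$ and the second equals
$h_{z,u}$. So the homotopy ends in $\Riem_{\delta}$, and keeps $\p D^{j}$ in
$\Riem_{\delta}$. The compression criterion, applied to the pair
$(\Riem^{+}(M,\sigma),\Riem_{\delta})$, completes the proof.
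\end{proof}

\subsection{Widening the tube}

\begin{proof}[Proof of Theorem \ref{standard}]
Let $z\mapsto h_{z}$ be a map $(D^{j},\p D^{j})\to(\Riem^{+}(M,\sigma),\Riem_{1})$.
By Lemma \ref{thin} we may assume that all $h_{z}$ lie in some $\Riem_{\delta}$. After
a radial deformation of $D^{j}$, we may also assume that $h_{z}\in\Riem_{1}$ for
$|z|\geq\frac12$. Take $\lambda$ and $\Psi$ from Lemma \ref{insert}, and define
numbers $u_{z}\in[\lambda,1]$ and profiles $\Phi_{z}$ as follows.
\begin{itemize}
\item For $|z|\leq\frac12$, put $u_{z}=\lambda$ and $\Phi_{z}=\Psi$.
\item For $\frac12\leq|z|\leq\frac34$, put $u_{z}=\lambda$ and let $\Phi_{z}$ move
linearly from $\Psi$ to $\Theta_{\lambda}$.
\item For $\frac34\leq|z|\leq1$, let $u_{z}$ move linearly from $\lambda$ to $1$ and
put $\Phi_{z}=\Theta_{u_{z}}$.
\end{itemize}
In each case $\Phi_{z}=\Theta_{u_{z}}$ on $[0,u_{z}]$. Moreover $\Phi_{z}$ differs from
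$\Theta$ only for $r\leq\delta$ in the first case, and only for $r\leq1$ in the
others, so only where $h_{z}=h_{\std}$. We may therefore replace $\tau$ there by the
metric of any profile between $\Theta$ and $\Phi_{z}$. That is,
\[
\tilde h_{z,s}=h_{z}+\bigl(\tau_{(1-s)\Theta+s\Phi_{z}}-\tau\bigr),\qquad s\in[0,1],
\]
lies in $\Riem^{+}(M,\sigma)$.

For $u\in(0,1]$ let $\psi_{u}$ be the time $\log u$ flow of the invariant vector field
$(1-\omega(r))\,r\p_{r}$. Then $\psi_{1}=\mathrm{id}$, and $\psi_{u}(x,y)=(x,uy)$ for
$r\leq1$. The homotopy
\[
(\psi_{1-s+su_{z}})^{*}\,\tilde h_{z,s},\qquad s\in[0,1],
\]
starts at $h_{z}$ and is stationary on $\p D^{j}$, where $u_{z}=1$ and
$\Phi_{z}=\Theta$. It ends in $\Riem_{1}$, because
$\tilde h_{z,1}=g_{N}+\tau_{\Theta_{u_{z}}}$ on $\{r\leq u_{z}\}$.
\end{proof}

\section{Metrics on the Double}\label{double}

\subsection{Product form near the boundary}

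\begin{lemma}\label{flatten}
Every compact family $h_{z}$ in $\cD(V)$ can be deformed, without changing the
metrics $g_{z}=h_{z}|_{X}$, so that $h_{z}=g_{z}+dt^{2}$ on a fixed neighbourhood of
$X$. Members of the family which lie in $\Riem^{+}(V,X)$ do not move.
\end{lemma}

\begin{proof}
We first straighten the collar, as in the uniqueness theorem for tubular
neighbourhoods. For small $|t|$, the normal exponential map of $X$ with respect to
$h_{z}$ is an equivariant embedding
$E_{z}(x,t)=(\xi(x,t),\,t\,\theta(x,t))$, with $\xi(x,0)=x$ and $\theta>0$. The maps
$(\xi(x,st),\,t\,\theta(x,st))$, $s\in[0,1]$, join it to $(x,t\,\theta(x,0))$, which is
joined linearly to the identity. Cut off the generating vector field of this isotopy
by an even function of $t$, and pull back $h_{z}$ by the resulting flow. This fixes
$X$ pointwise, is continuous in $z$, and does nothing if $h_{z}\in\Riem^{+}(V,X)$.
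By invariance we now have
\[
h_{z}=dt^{2}+g_{z}+t^{2}B_{z}(t)
\]
near $X$, where $B_{z}$ is a smooth, even family of symmetric tensors on $X$.

Put $G_{z,s}=dt^{2}+g_{z}+(1-s)t^{2}B_{z}(t)$. Along $X$, formula \eqref{cyl} gives
\[
\scal(G_{z,s})=\scal(g_{z})-2(1-s)\tr B_{z}(0)=(1-s)\scal(h_{z})+s\scal(g_{z})>0.
\]
So $\scal(G_{z,s})$ has a positive lower bound on a fixed neighbourhood of $X$. Lemma
\ref{slow} applies with $r=|t|$ and $\nu=2$. Hence, for small $\eps$, the metrics
$G_{z,u\chi}$, $u\in[0,1]$, extended by $h_{z}$, lie in $\cD(V)$. They form the
required deformation.
\end{proof}

\subsection{The homotopy fibre}
For $g\in\Riem^{+}(X)$, let $\cF(V)_{g}$ be the homotopy fibre of
$\cD(V)\to\Riem^{+}(X)$ over $g$. Its points are the pairs $(h,\gamma)$, where
$h\in\cD(V)$ and $\gamma:[0,1]\to\Riem^{+}(X)$ is a path from $h|_{X}$ to $g$. Using
constant paths, we regard $\Riem^{+}(V,X)_{g}$ as a subspace of $\cF(V)_{g}$.

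\begin{proposition}\label{fibre}
The inclusions $\Riem^{+}(V,X)\subset\cD(V)$ and $\Riem^{+}(V,X)_{g}\subset\cF(V)_{g}$
are weak homotopy equivalences.
\end{proposition}

\begin{proof}
For the first, apply Lemma \ref{flatten} and then the deformation $h^{(L)}$,
$L\in[0,1]$, of Section \ref{stretch}.

For the second, let $(h_{z},\gamma_{z})$, $z\in D^{j}$, be a family in $\cF(V)_{g}$
which lies in $\Riem^{+}(V,X)_{g}$ over $\p D^{j}$. By Lemma \ref{flatten} we may
assume that the $h_{z}$ are products near $X$. Deform each $\gamma_{z}$ linearly to
its Bernstein polynomial of a fixed large degree. This is possible since
$\Riem^{+}(X)$ is $C^{2}$-open, and it changes neither end points nor constant paths.
The paths are now smooth, with derivatives continuous in $z$.

By \eqref{cyl}, for sufficiently large $L\geq3$ all the metrics
\[
c_{z,s}=dt^{2}+\gamma_{z}\bigl(s\,\omega(-3t/L)\bigr),\qquad s\in[0,1],
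\]
on $X\times[-L,0]$ have positive scalar curvature, since their $t$-derivatives are
$O(1/L)$. They are products for $t\geq-1$ and for $t\leq-L+1$. First deform $h_{z}$ to
$h_{z}^{(L)}=F_{L}^{*}(h_{z}\cup c_{z,0})$ as in Section \ref{stretch}. Then follow the
homotopy
\[
\Bigl(F_{L}^{*}(h_{z}\cup c_{z,s}),\ \ v\mapsto\gamma_{z}\bigl(s+(1-s)v\bigr)\Bigr),
\qquad s\in[0,1].
\]
It ends in $\Riem^{+}(V,X)_{g}$, and $\p D^{j}$ stays in that space throughout.
\end{proof}

\section{The Proofs of Theorems A and C}\label{proofs}

\subsection{Surgery on the double}\label{surgery}
Let $p,q\geq2$. Put $Z=X\times[-4,0]$, and regard $X\times\{-4\}$ as its boundary $X$.
The unit collar of the other end is frozen with the metric $g+dt^{2}$. Let $V$ stand
for either $Z$ or $W\cup Z=W_{4}$.

Extend $\phi$ to an open embedding $S^{p}\times\R^{q+1}\subset X$. Using the collar and
an odd diffeomorphism $\R\cong(-1,1)$, thicken it to a tube
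$S^{p}\times\R^{q+2}\subset\widehat V$ on which $\sigma$ reflects the last coordinate.
Perform surgery by replacing this tube with $\R^{p+1}\times S^{q+1}$, via
\[
(x,r\theta)\longleftrightarrow(rx,\theta),\qquad
x\in S^{p},\ \theta\in S^{q+1},\ r>0 .
\]
The involution extends, as the reflection of $S^{q+1}$. Its new fixed set is $X'$,
obtained from $X$ by replacing $S^{p}\times\R^{q+1}$ with $\R^{p+1}\times S^{q}$.

One half $V'$ of the new manifold is obtained from $V$ by scooping out the half-tube
$S^{p}\times D_{+}^{q+2}$ along the boundary, and attaching
$D^{p+1}\times S_{+}^{q+1}$ along $S^{p}\times S_{+}^{q+1}$. Pushing the hemisphere
$S_{+}^{q+1}$ across the half-disk onto $D^{q+1}$ shows that this is the attachment of
a handle along $\phi$; compare \cite[Chapter VI]{Kos}. Thus $Z'=T_{\phi}$ and
$(W\cup Z)'=W'$. Choose an equivariant two-sided collar of $X'$ in the case $V=Z$,
away from the frozen collars, and use it in both cases. The new manifold is then the
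double of $V'$. This choice loses no generality, as collars are unique up to isotopy.

We now have four tubes in the sense of Section \ref{chernysh}:
\[
S^{p}\times\R^{q+2}\subset\widehat V,\quad S^{p}\times\R^{q+1}\subset X,\quad
S^{q+1}\times\R^{p+1}\subset\widehat{V'},\quad S^{q}\times\R^{p+1}\subset X'.
\]
The involutions on $X$ and $X'$ are trivial. Condition (ii.) holds for all four
because $p,q\geq2$. We mark the subspaces of standard metrics by the subscript $\std$.

On $\{\frac12\leq r\leq1\}$, the two metrics $ds_{p}^{2}+\tau$ and
$\tau+ds_{q+1}^{2}$ are both equal to $ds_{p}^{2}+dr^{2}/r^{2}+ds_{q+1}^{2}$.
Exchanging one for the other on $\{r\leq1\}$ is therefore a homeomorphism
$\cD_{\std}(V)\cong\cD_{\std}(V')$, and it restricts to the corresponding exchange on
the fixed sets. We obtain a commutative diagram
\begin{equation}\label{ladder}
\begin{array}{ccccccc}
\cD(V)&\longleftarrow&\cD_{\std}(V)&\cong&\cD_{\std}(V')&\longrightarrow&\cD(V')\\[2pt]
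\big\downarrow&&\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
\Riem^{+}(X)&\longleftarrow&\Riem_{\std}^{+}(X)&\cong&\Riem_{\std}^{+}(X')
&\longrightarrow&\Riem^{+}(X').
\end{array}
\end{equation}
By Theorem \ref{standard}, all the horizontal maps are weak homotopy equivalences.

\subsection{The proof of Theorem A}
By the bottom left map of \eqref{ladder}, there is a path $\alpha$ in $\Riem^{+}(X)$
from $g$ to a standard metric $g_{1}$. Let $g'\in\Riem_{\std}^{+}(X')$ correspond to
$g_{1}$, and write $\cF_{\std}$ for the homotopy fibres of the two middle columns.
Consider the chain
\begin{equation}\label{chain}
\begin{split}
\Riem^{+}(V,X)_{g}\longrightarrow\cF(V)_{g_{1}}&\longleftarrow\cF_{\std}(V)_{g_{1}}\\
&\cong\cF_{\std}(V')_{g'}\longrightarrow\cF(V')_{g'}\longleftarrow\Riem^{+}(V',X')_{g'},
\end{split}
\end{equation}
whose first map is $h\mapsto(h,\alpha)$. Up to homotopy, this map is the inclusion into
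$\cF(V)_{g}$ followed by the homotopy equivalence which appends $\alpha$ to a path. So
the two outer maps are weak homotopy equivalences by Proposition \ref{fibre}. The three
inner maps are weak homotopy equivalences because they are induced on homotopy fibres
by \eqref{ladder}.

Call the six spaces of this chain $P_{1}(V),\dots,P_{6}(V)$. Every metric occurring in
$P_{i}(Z)$ equals $g+dt^{2}$ on the frozen collars. We may thus glue to it any
$h\in\Riem^{+}(W,X)_{g}$, using one copy of $h$ on each side in the case of a double,
and leaving paths unchanged. This defines continuous maps
\[
\Riem^{+}(W,X)_{g}\times P_{i}(Z)\longrightarrow P_{i}(W\cup Z),\qquad
(h,\zeta)\longmapsto\mu_{\zeta}(h).
\]
They commute with the maps of \eqref{chain}, none of which alters a metric on $W$.

Say that $\zeta\in P_{i}(Z)$ is \emph{good} if $\mu_{\zeta}$ is a weak homotopy
equivalence. This depends only on the path component of $\zeta$. The maps of
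\eqref{chain} for $V=W\cup Z$ are weak homotopy equivalences, so an element is good if
and only if its image under a map of the chain is good. The maps of \eqref{chain} for
$V=Z$ are bijections on path components. Finally, the cylinder metric
$g+dt^{2}\in P_{1}(Z)$ is good, by Section \ref{stretch}.

Follow the path component of the cylinder metric along the chain for $V=Z$, and let
\[
\bar g\in P_{6}(Z)=\Riem^{+}(T_{\phi})_{g,g'}
\]
be any metric in the resulting component. Then $\bar g$ is good. In other words,
\[
\mu_{\bar g}:\Riem^{+}(W,X)_{g}\longrightarrow P_{6}(W\cup Z)=\Riem^{+}(W',X')_{g'}
\]
is a weak homotopy equivalence. Neither $g'$ nor $\bar g$ depends on $W$, and at no
point was $\Riem^{+}(W,X)_{g}$ assumed to be non-empty. \qed

\subsection{The proof of Theorem C}
Take $V=W\cup Z$, which has no frozen collar. The map $F_{4}$, Proposition \ref{fibre}
and the top row of \eqref{ladder} give
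\[
\Riem^{+}(W,X)\cong\Riem^{+}(V,X)\simeq\cD(V)\simeq\cD(W')\simeq\Riem^{+}(W',X').
\]
This proves Theorem C. \qed

\end{document}
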